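# A cancellation proof of the basis theorem for $q$-fundamental quasisymmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinberg and Vassilieva proved that their $q$-fundamental quasisymmetric functions form a basis of $\mathrm{QSym}$ for real $q\neq\pm1$. We give a half-page proof directly from the definition. One sign-reversing involution shows that alternating sums of these functions are triangular in the monomial basis. The proof gives a necessary and sufficient condition over every commutative ring. The same cancellation also proves the Grinberg–Vassilieva basis theorem for extended peak algebras, over every field.

## 1. Introduction

Let $\mathbf k$ be a commutative ring and let $q\in\mathbf k$. The $q$-fundamental quasisymmetric functions $L^{(q)}_{n,I}$, for $I\subseteq[n-1]$, were introduced in [GV22]. They interpolate between Gessel's fundamental functions [Ge] at $q=0$ and Stembridge's peak functions [St] at $q=1$. We prove the following.

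**Theorem 1.** *Let $n\ge1$. The family $(L^{(q)}_{n,I})_{I\subseteq[n-1]}$ is a basis of the degree-$n$ component $\mathrm{QSym}_n$ if and only if $1-(-q)^m$ is invertible in $\mathbf k$ for $m=1,\dots,n$.*

*In particular, over a field, the whole family $(L^{(q)}_{n,I})_{n\ge0,\ I\subseteq[n-1]}$ is a basis of $\mathrm{QSym}$ if and only if $q$ is not a root of unity. Over $\mathbb R$, it is a basis if and only if $q\notin\{-1,1\}$.*

This contains the main theorem of [GV22] (Theorem 4, over $\mathbb R$) and the extension to fields stated there as Remark 1.

### Previous proofs

I know of two routes to the theorem.

**By determinants.** The proof in [GV22] has four stages.

1. It derives a monomial expansion of $L^{(q)}_{n,I}$ in terms of peaks and descents.
2. It constructs an auxiliary basis $\eta^{(q)}$ and expands $L^{(q)}_{n,I}$ in that basis by a multiple inclusion–exclusion.
3. It finds two coupled block recurrences for the transition matrices.
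4. It solves a recurrence for a two-parameter family of determinants.

The sequel [GV23] uses the same matrices to compute ranks at roots of unity. The later paper [GV24] quotes the basis theorem from [GV22].

**By duality.** Krob, Leclerc and Thibon [KLT, §5] studied the $(1-t)$-transform $\theta_t$ of noncommutative symmetric functions and found its eigenvalues $\prod_k(1-t^{\alpha_k})$. Krob and Thibon [KT, §2.4] record its determinant, and note that over $\mathbb C$ it is invertible exactly when $t$ is not a root of unity. The basis theorem follows once the map $L^{(0)}_{n,I}\mapsto L^{(q)}_{n,I}$ is identified with the transpose of $\theta_{-q}$.

The shortest form of this route needs no diagonalization, because $\theta_t$ sends the generator $S_m$ to $(1-t^m)S_m$ plus products of lower generators. It still has to connect $\theta_t$ with enriched $P$-partitions. That step uses the dual algebra, its ribbon basis, the inversion identity between elementary and complete functions, and a Cauchy-type identity for signed letters.

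### What is new

The contribution is the proof in Section 3, which consists of one cancellation and the computation of one coefficient. It uses no peaks, no $\eta^{(q)}$ expansion, no recurrence, no duality and no algebra structure on $\mathrm{QSym}$. Its only outside ingredient is that a triangular matrix is invertible exactly when its diagonal entries are.

The ingredients have precedents. The diagonal entries we find are the eigenvalues of [KLT], and our triangularity is a transposed counterpart of the one just described. At $q=0$, our alternating sums are Hoffman's essential functions [Ho]. At $q=1$, they are a variant of Hsiao's formula for the descent-to-peak map on monomial functions [Hs]; see also [ABS]. Alternating sums over the subsets of a single interval occur in [GV23, Theorem 1], where they are evaluated through the $\eta^{(q)}$ expansion and a binomial identity.

To my knowledge, it is new that these sums can be evaluated for every $q$ by cancelling enriched $P$-partitions directly, and that this alone proves the basis theorem.

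## 2. Definitions

In degree $0$ the family consists of the constant $1$, so fix $n\geq 1$.

**Compositions.** For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of $n$, put
$$M_\alpha=\sum_{a_1<\dots<a_\ell}x_{a_1}^{\alpha_1}\cdots x_{a_\ell}^{\alpha_\ell}.$$
The module $\mathrm{QSym}_n$ is the free $\mathbf k$-module with basis $(M_\alpha)$.

The composition $\alpha$ cuts $[n]$ into consecutive *blocks* of sizes $\alpha_1,\dots,\alpha_\ell$. Let
$$G(\alpha)=\{j\in[n-1] : j\text{ and }j+1\text{ lie in the same block}\}.$$
The map $G$ is a bijection from the compositions of $n$ to the subsets of $[n-1]$.

**Words.** Order the nonzero integers by $-1\prec1\prec-2\prec2\prec\cdots$. A *word* is a sequence $f=(f_1\preceq\dots\preceq f_n)$ of nonzero integers. Its weight is
$$w(f)=q^{\#\{j\,:\,f_j\text{ is negative}\}}\;x_{|f_1|}\cdots x_{|f_n|}.$$
A *tie* of $f$ is an index $j$ with $f_j=f_{j+1}$. It is *positive* or *negative* according to the sign of $f_j$. Let $N(f)$ be the set of negative ties.

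A word *fits* a set $I\subseteq[n-1]$ if $I$ contains all of its negative ties and none of its positive ties. The $q$-fundamental function is
$$L_I=L^{(q)}_{n,I}=\sum_{f\text{ fits }I}w(f). \tag{1}$$

This is the definition of [GV22] written out. There one takes a permutation $\pi$ with descent set $I$ and sums over the enriched $P$-partitions $\varphi$ of the chain $\pi_1,\dots,\pi_n$. Put $f_j=\varphi(\pi_j)$. The conditions on $\varphi$ say that $f_i\preceq f_j$ for $i<j$, where equality requires a positive value if $\pi_i<\pi_j$ and a negative value if $\pi_i>\pi_j$. It suffices to impose this for $j=i+1$, since $f_i=f_j$ forces all letters in between to be equal. This gives (1).

An increasing relabelling of the absolute values of a word preserves its signs and its ties. Hence $L_I\in\mathrm{QSym}_n$.

## 3. Proof of Theorem 1

For each composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of $n$, put
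$$T_\alpha=\sum_{I\subseteq G(\alpha)}(-1)^{|I|}L_I. \tag{2}$$
The passage from the $L_I$ to the $T_\alpha$ is triangular with respect to inclusion, with diagonal entries $\pm1$. So the two families have the same span, and one is a basis if and only if the other is.

**Step 1: cancel.** Fix a word $f$, and consider the sets $I\subseteq G(\alpha)$ that it fits. If some $j\in G(\alpha)$ is not a tie of $f$, then adding or removing $j$ pairs off these sets with opposite signs, so $f$ contributes nothing to (2). Otherwise $f$ is constant on each block. Then every $I\subseteq G(\alpha)$ consists of ties, so $f$ fits $I$ exactly when $I=N(f)$. Therefore
$$T_\alpha=\sum_{\substack{f\text{ constant on each block}\\ N(f)\subseteq G(\alpha)}}(-1)^{|N(f)|}\,w(f). \tag{3}$$

**Step 2: read off the leading term.** Every monomial in (3) has the form $x_{a_1}^{\alpha_1}\cdots x_{a_\ell}^{\alpha_\ell}$ with $a_1\le\dots\le a_\ell$. So it belongs either to $M_\alpha$ or to some $M_\beta$ where $\beta$ has fewer parts.

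The words in (3) with monomial $x_1^{\alpha_1}\cdots x_\ell^{\alpha_\ell}$ are obtained by filling the $k$-th block entirely with $k$ or entirely with $-k$, for each $k$. All $2^\ell$ choices occur, since the set of ties is then exactly $G(\alpha)$. A positive block contributes the factor $1$. A negative block has $\alpha_k$ negative letters and $\alpha_k-1$ negative ties, so it contributes $(-1)^{\alpha_k-1}q^{\alpha_k}=-(-q)^{\alpha_k}$. Hence
$$T_\alpha=\prod_{k=1}^{\ell}\bigl(1-(-q)^{\alpha_k}\bigr)\,M_\alpha+\bigl(\text{a combination of }M_\beta\text{ with fewer than }\ell\text{ parts}\bigr). \tag{4}$$

**Conclusion.** Order the compositions by their number of parts. By (4), the matrix expressing the $T_\alpha$ in the basis $(M_\alpha)$ is triangular. It is invertible if and only if every factor $1-(-q)^{\alpha_k}$ on its diagonal is invertible. The parts of compositions of $n$ are exactly $1,\dots,n$, which proves the first assertion.

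Over a field, this condition holds for all $n$ exactly when $-q$, or equivalently $q$, is not a root of unity. The real roots of unity are $\pm1$. $\qquad\blacksquare$

**Example.** For $n=3$, the triangular system is
$$
\begin{aligned}
L_\varnothing&=(1+q)^3M_{111}+(1+q)^2(M_{21}+M_{12})+(1+q)M_3,\\
L_\varnothing-L_{\{1\}}&=(1-q^2)(1+q)M_{21}+(1-q^2)M_3,\\
L_\varnothing-L_{\{2\}}&=(1+q)(1-q^2)M_{12}+(1+q)M_3,\\
L_\varnothing-L_{\{1\}}-L_{\{2\}}+L_{\{1,2\}}&=(1+q^3)M_3.
\end{aligned}
$$

## 4. The same cancellation at roots of unity

This section is not needed for Theorem 1. It shows that formula (3) also replaces the matrix recurrences of the sequel [GV23]. Put $t=-q$.

**Proposition 2.** *With the convention $a_0=0$,*
$$T_\alpha=\sum_{1\le a_1\le\dots\le a_\ell}\ \Bigl(\prod_{k\,:\,a_{k-1}<a_k}(1-t^{\alpha_k})\Bigr)\,x_{a_1}^{\alpha_1}\cdots x_{a_\ell}^{\alpha_\ell}. \tag{5}$$

*Proof.* A word in (3) is given by its sequence of block values $g_1\preceq\dots\preceq g_\ell$. The condition $N(f)\subseteq G(\alpha)$ says that no negative value is repeated in this sequence.

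Fix the absolute values $a_k=|g_k|$. If $a_{k-1}=a_k$, then $g_k$ must be positive, since $g_k=-a_k$ would force $g_{k-1}=-a_k$ as well. The signs of the other $g_k$ can be chosen freely and independently. As in Step 2, each free sign contributes the factor $1-t^{\alpha_k}$. $\quad\blacksquare$

**Theorem 3.** *Let $\mathbf k$ be a field in which $t=-q$ has finite multiplicative order $d\ge2$. Each of the following families is a basis of the span of $(L^{(q)}_{n,I})_{I\subseteq[n-1]}$:*

*(a) the $T_\alpha$ such that no part of $\alpha$ is divisible by $d$;*

*(b) the $L_I$ such that $I\cup\{0\}$ does not contain $d$ consecutive integers.*

Over $\mathbb C$, part (b) is the extended peak basis theorem [GV23, Theorem 3], with $p=d-1$. The corresponding dimension on the dual side is in [KT, §3.1], as is the bijection used below, up to reversal.

*Proof.* Suppose that $d$ divides $\alpha_k$. Then $1-t^{\alpha_k}=0$, so only terms with $a_{k-1}=a_k$ remain in (5). For $k=1$ there are no such terms. For $k>1$ we have $t^{\alpha_{k-1}}=t^{\alpha_{k-1}+\alpha_k}$. Hence
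$$
T_\alpha=\begin{cases}0&\text{if }k=1,\\ T_{(\alpha_1,\dots,\alpha_{k-1}+\alpha_k,\dots,\alpha_\ell)}&\text{if }k>1.\end{cases} \tag{6}
$$

(a) Repeated use of (6) shows that this family spans. It is linearly independent by (4), since its leading coefficients are nonzero.

(b) Call a composition $\beta$ *small* if $\beta_1<d$ and all its parts are at most $d$. The sets in (b) are exactly the sets $G(\beta)$ with $\beta$ small. If $\beta$ is not small, then one of the following holds.

- The first part equals $d$. Then $T_\beta=0$ by (6).
- Some part $\beta_k$ exceeds $d$. Split it into the two parts $\beta_k-d,\ d$ to obtain a composition $\gamma$. Then $G(\gamma)\subsetneq G(\beta)$, and $T_\beta=T_\gamma$ by (6).

In either case, (2) expresses $L_{G(\beta)}$ as a combination of the $L_I$ with $I\subsetneq G(\beta)$. By induction on $|G(\beta)|$, the family (b) spans.

Finally, take a composition with no part divisible by $d$. Replace each part $r+sd$, where $0<r<d$, by $r$ followed by $s$ copies of $d$. This is a bijection onto the small compositions. So the spanning family (b) has the same size as the basis (a), and is itself a basis. $\quad\blacksquare$
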